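\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\imod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Linnik's theorem for primes with restricted digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
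We prove Linnik's theorem for primes with a missing digit in a large base $b$. For every modulus $q$ coprime to $b$, every reduced class modulo $q$ contains such a prime of size $O_b(q^L)$, where $L$ is absolute. The same holds in every base for primes that avoid a given long block of digits. We also treat primes whose digits all lie in a short interval.

The proof combines the circle method with a covering estimate for lattices that does not deteriorate with the dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part{Main results and outline of the proof}

\section{Introduction}

Fix a base $b\ge3$ and a digit $a_0\in\{0,\dots,b-1\}$. Let $\mathcal A$ be the set of positive integers whose base-$b$ expansion does not use $a_0$. Only about $X^{\log(b-1)/\log b}$ integers up to $X$ belong to $\mathcal A$. Nevertheless, Maynard \cite{May1} proved that $\mathcal A$ contains infinitely many primes when $b\ge10$, and for large $b$ he counted them asymptotically \cite{May2}.

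Linnik's theorem \cite{Lin} says that every reduced class modulo $q$ contains a prime of size $O(q^L)$, with $L$ absolute. We ask whether this prime can be taken from $\mathcal A$.

The known results concern either small moduli or most moduli. Erd\H os, Mauduit and S\'ark\"ozy \cite{EMS} showed that the elements of $\mathcal A$ up to $X$ are equidistributed modulo each $q\le\exp(c\sqrt{\log X})$ coprime to $b(b-1)$. Dartyge and Mauduit \cite{DM} and Konyagin \cite{Kon} reached moduli of size $X^c$ on average. For the primes of $\mathcal A$, Nath \cite{Nath} proved a Bombieri--Vinogradov theorem of level $X^{1/3-\delta}$ when $b$ is large in terms of $\delta$. This answers the question for almost all $q$. For a given $q$ it bounds the least prime only by $\exp(O_{b,\epsilon}(q^\epsilon))$, and we know of no earlier bound that is polynomial in $q$ for every $q$.

Exceptional moduli do exist. Reduction modulo $q=b^j-1$ adds up the blocks of $j$ digits, and an integer of size $q^{O(1)}$ has boundedly many blocks. A restriction on its digits therefore remains visible in its residue class, and one cannot hope to argue by equidistribution. We show that Linnik's theorem holds all the same.

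\begin{thm}\label{T1}
There are absolute constants $b_0$ and $L$ such that the following holds for $b\ge b_0$. If $(q,b)=(a,q)=1$, then there is a prime $p\in\mathcal A$ with
\[p\equiv a\imod q\qquad\text{and}\qquad p\ll_b q^L.\]
\end{thm}

If we forbid a block of digits instead of a single digit, then the base may be arbitrary. In particular, the next result applies to binary and decimal expansions.

\begin{thm}\label{T2}
There are absolute constants $\ell_0$ and $L$ with the following property. Let $g\ge2$, and fix a string of at least $\ell_0$ digits in base $g$. If $(q,g)=(a,q)=1$, then there is a prime $p\equiv a\imod q$ with $p\ll_g q^L$ whose base-$g$ expansion does not contain this string.
\end{thm}

We can also forbid almost all of the digits.

\begin{thm}\label{T3}
There are absolute constants $\varepsilon>0$, $b_0$ and $C$ with the following property. Let $b\ge b_0$, and let $I\subset\{0,\dots,b-1\}$ consist of $H\ge b^{1-\varepsilon}$ consecutive integers. If $(q,b)=(a,q)=1$, then there is a prime $p$ with all its digits in $I$ such that
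\[p\equiv a\imod q\qquad\text{and}\qquad p\ll_b q^{C(b/H)^2}.\]
\end{thm}

\begin{remark}
The exponent must grow at least linearly in $b/H$. Take $I=\{0,\dots,H-1\}$, $s=\lfloor(b-2)/(H-1)\rfloor$ and $q=b^j-1$ with $j\ge2$. An integer below $b^{sj}$ with digits in $I$ is congruent to the sum of its $s$ blocks. This sum is at most $q(b-2)/(b-1)<q-1$. So the class $-1\imod q$ contains no such integer below $q^s$.
\end{remark}

These three results follow from one statement, in which the last few digits may also be prescribed.

\begin{thm}\label{T4}
There are absolute constants $\varepsilon>0$, $b_0$ and $C$ with the following property. Let $b,I,H,q,a$ be as in Theorem \ref{T3}, let $t\ge1$, and let $a_1\in[0,b^t)$ be coprime to $b$. Suppose that $k$ is sufficiently large in terms of $b$ and that
\[X:=b^k\ge(qb^t)^{C(b/H)^2}.\]
Then at least $X^{99/100}$ primes $p\equiv a\imod q$ have the form
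\begin{equation}\label{form}
p=a_1+\sum_{t\le i<k}n_ib^i\qquad\text{with all }n_i\in I\setminus\{0\}.
\end{equation}
\end{thm}

\begin{remark}
Theorem \ref{T4} also handles moduli that share a factor with $b$; see Section \ref{S:ded}. We have not computed $b_0$, $\ell_0$ or $L$, and the method does not reach a single missing digit in base $10$.
\end{remark}

\subsection*{Notation}
\begin{itemize}
\item The letters $p$ and $\ell$ denote primes. The functions $\varphi,\mu,\Lambda,\omega,\Omega$ have their usual meanings, and $r\sim U$ means $U<r\le2U$.
\item We write $e(\theta)=e^{2\pi i\theta}$. A starred sum runs over reduced residues, and $c_r(n)=\sum^*_{a\bmod r}e(an/r)$.
\item For finitely supported $\nu:\Z\to\CC$ we put $\widehat\nu(\theta)=\sum_n\nu(n)e(-n\theta)$ and $\|\widehat\nu\|_1=\int_0^1|\widehat\nu|$.
\item The Euclidean norm is $|\cdot|$. The covolume of a lattice is measured in its real span, and $\Gamma^*$ is the dual of $\Gamma$.
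\end{itemize}
Other notation is local to the part in which it appears.

\subsection*{Organization of the paper}
Section \ref{S:out} states the two main propositions and outlines the argument. In Part \ref{P:sieve} we deduce the theorems from them. The propositions are proved in Parts \ref{P:lat} and \ref{P:circ}, which are independent of each other.

\section{Set-up and outline of the proof}\label{S:out}

We first need an integer with the required digits in each residue class.

\begin{prop}[Small digits in every class]\label{P:digits}
There is an absolute constant $C_1$ with the following property. Let $b\ge2$, $m$, $j$ and $K$ be positive integers with $(m,b)=1$, $b^{j-1}\ge m$ and $K\le b^2$. Then every class modulo $m$ contains a number $\sum_{0\le i<Kj}d_ib^i$ with integers $0\le d_i\le C_1b/\sqrt K$.
\end{prop}

What matters is that the number $K$ of blocks does not grow with $m$. In this respect the proposition resembles the additive basis conjecture, for which see Keevash \cite{Kee}.

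To pass to primes we use the circle method. As in the work of Bourgain \cite{Bou} and Maynard \cite{May2}, the minor arcs are controlled by pairing Vinogradov's bound with the $L^1$ norm of a Fourier transform. The major arcs must then include denominators up to a power of $X$, and in this range we do not seek an asymptotic formula. We prove a criterion for the existence of primes instead.

\begin{prop}[Criterion for primes]\label{P:primes}
There is an absolute constant $c_1\in(0,1/100]$ such that the following holds for all large $Y$, with $R=Y^{c_1}$. Let $\nu:\Z\to\CC$ be supported on $[Y,2Y]$, and put
\[\mathfrak S(\nu)=\sum_{r\le R}\frac{\mu(r)}{\varphi(r)}\sumstar_{a\bmod r}\widehat\nu(a/r).\]
If $\nu(p)\ne0$ for at most $YR^{-1/2}$ primes $p$, then $|\mathfrak S(\nu)|\le2YR^{-1/100}\|\widehat\nu\|_1$.
\end{prop}

Here $\mathfrak S(\nu)$ is the sum of $\nu$ against Heath-Brown's model for $\Lambda$ \cite{HB}. Green \cite{Gre} showed, in his work on shifted primes, that power savings can be extracted from this model while allowing for zeros near the line $\Re s=1$. We use the same classical facts about zeros, and absorb their contribution by considering the largest multiplicative twist of $\nu$.

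It remains to build a probability measure $\nu$, on integers of the form \eqref{form} in the class $a\imod q$, for which $\|\widehat\nu\|_1$ is nearly $1/X$ and $\mathfrak S(\nu)\gg1$. The danger is that the digits and the congruence together favour a small prime factor. We deal with it in three steps.
\begin{enumerate}
\item We replace $q$ by a multiple $m$, chosen so that no further modulus is strongly correlated with the digits. Proposition \ref{P:digits} lets us place $\nu$ in a reduced class modulo $m$.
\item A high moment estimate shows that prime factors above $(\log X)^{5/2}$ have their expected effect.
\item A random shift of the digits makes $\nu$ equidistributed modulo each remaining prime. The reciprocals of these primes add up to less than $1$, so a union bound removes them.
\end{enumerate}
The first step is a density increment of the kind used for S\'ark\"ozy's theorem; compare Green and Sawhney \cite{GS}. The second rests on the scarcity of additive relations between fractions, as in Montgomery and Vaughan \cite{MV} and Bloom and Maynard \cite{BM}.

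\part{A weight on the digits and its singular series}\label{P:sieve}

\section{Proof of Theorems \ref{T1}--\ref{T3}}\label{S:ded}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T3} assuming Theorem \ref{T4}]
The interval $I$ contains $H\varphi(b)/b+O(2^{\omega(b)})>0$ integers coprime to $b$. Let $a_1$ be one of them. Theorem \ref{T4}, with $t=1$ and the least permitted $k$, gives Theorem \ref{T3}. For Theorem \ref{T1}, let $I$ be the longer of $\{0,\dots,a_0-1\}$ and $\{a_0+1,\dots,b-1\}$. Then $H\ge b/3$, and $L=9C$ is admissible.
\end{proof}

\begin{remark}
Let $q$ be arbitrary and $(a,q)=1$. If the class $a\imod q$ is to contain infinitely many primes of $\mathcal A$, it must contain infinitely many elements of $\mathcal A$ coprime to $b$. Suppose that it does. Write $q=q_0q_1$ with $(q_1,b)=1$ and $q_0\mid b^t$, where $1\le t\le1+\log_2q$. Take $a_1$ to be the last $t$ digits of one such element exceeding $b^t$. Theorem \ref{T4} for the modulus $q_1$ then gives a prime of $\mathcal A$ in the class, of size $O_b(q^{O(\log b)})$.
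\end{remark}

\begin{proof}[Proof of Theorem \ref{T2} assuming Theorem \ref{T4}]
If $g\ge b_0$, apply Theorem \ref{T1} to any digit of the string. Suppose that $g<b_0$. We may assume that the string has length exactly $\ell_0=2N$, where $N$ is a large absolute constant. Put $s=\lceil\log_2\ell_0\rceil+1$. Since $g^s>\ell_0$, some string $\sigma$ of length $s$ does not occur in the given one.

Let $b=g^N$, and let $I$ be the interval of base-$b$ digits that begin with $\sigma$ when written with $N$ digits in base $g$. Then $b/H=g^s$ is bounded, and it is at most $b^\varepsilon$ if $N$ is large. So Theorem \ref{T3} applies. Any $2N$ consecutive base-$g$ digits of the resulting prime include a whole base-$b$ digit, and hence a copy of $\sigma$. They cannot form the given string.
\end{proof}

\section{Proof of Theorem \ref{T4}}

In this section we assume Propositions \ref{P:digits} and \ref{P:primes}. Put
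\[\eta=10^{-4},\quad\varepsilon=c_1/1000,\quad\kappa=H/b,\quad h=\lfloor H/5\rfloor,\quad\cL=\log X,\quad S=\lfloor k^{1/3}\rfloor,\]
and $N=k-t-S$. Note that $4\varepsilon\le\eta$. We take $C$ and $b_0$ large, so that in particular $h\ge b^{1-2\varepsilon}$. The symbol $o(1)$ refers to $k\to\infty$ with $b$ fixed, uniformly in the other parameters.

\subsection{Choice of the modulus}
Let $D$ and $D'$ be independent and uniformly distributed on the $h^N$ integers $\sum_{i<N}d_ib^i$ with $0\le d_i<h$. Put
\[F(\theta)=|\EE\,e(\theta D)|^2,\qquad Z(m)=\sum_{a\bmod m}F(a/m)=m\,\PP(m\mid D-D').\]
Let $m\le b^N$ and $j=\lfloor\log_bm\rfloor$. Distinct choices of the lowest $j$ digits of $D$ give distinct residues modulo $m$. Hence
\begin{equation}\label{Zbound}
1\le Z(m)\le mh^{-j}\le bm^{2\varepsilon}.
\end{equation}

Let $m_0$ be the least common multiple of $q$ and of all primes $\ell\nmid b$ such that either $\ell\le\cL/\log\cL$, or $\ell\mid b^s-1$ for some $1\le s<S$. Then $m_0\le qe^{O(\cL/\log\cL)}b^{S^2}=qX^{o(1)}$. Among the integers $r\le X^{1/2}$ coprime to $b$, let $r_0$ maximize $Z(m_0r)r^{-\eta}$. Put $m=m_0r_0$.

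Comparing with $r=1$ and using \eqref{Zbound}, we find that $r_0^\eta\le b(m_0r_0)^{\eta/2}$. Thus $r_0\le b^{2/\eta}m_0$, and
\begin{equation}\label{msize}
mb^{t+S}\le(qb^t)^2X^{o(1)}\le X^{3\kappa^2/C}\le X^\varepsilon.
\end{equation}

Let $V$ have the law of $D-D'$ conditioned on $m\mid D-D'$. Its characteristic function
\[w(\theta)=\EE\,e(\theta V)=\frac1{Z(m)}\sum_{a\bmod m}F(\theta+a/m)\]
is even and takes values in $[0,1]$. By the choice of $r_0$,
\begin{equation}\label{global}
\sum_{a\bmod r}w(a/r)=\frac{Z(mr)}{Z(m)}\le r^\eta\qquad\big(r\le X^{1/3},\ (r,bm)=1\big).
\end{equation}
Moreover, for every integer $x$, \eqref{msize} gives
\begin{equation}\label{L1}
\PP(V=x)\le\int_0^1w(\theta)\,d\theta\le mh^{-N}\le X^{-1+3\varepsilon}.
\end{equation}

\subsection{Construction of the weight}
Let $K=\lceil(C_1b/h)^2\rceil$ and $j=\lceil\log_bm\rceil+1$. Then $K\ll\kappa^{-2}$ and $K\le b^2$. By \eqref{msize} we have $Kj\le k-t$, if $C$ and $k$ are large. Put $u=\min I+2h$. By Proposition \ref{P:digits} there is an integer
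\[n_0=a_1+\sum_{t\le i<k}(u+d_i)b^i,\qquad0\le d_i\le h,\]
such that $n_0\equiv a\imod q$ and $(n_0,m)=1$.

Let $V_1,V_2$ be copies of $V$ and let $s$ be uniform on $\{0,\dots,S-1\}$, all three independent. We define $\nu$ to be the law of
\[\mathbf n=n_0+b^t(V_1+b^sV_2).\]
The random part changes only the digits in positions $t,\dots,k-2$, each by at most $2h-2$. So $\mathbf n$ has the form \eqref{form}. It also satisfies $\mathbf n\equiv a\imod q$ and $(\mathbf n,bm)=1$. It lies in $[Y,2Y]$, where $Y=n_0-b^{k-1}\in[X/b,X]$. Finally,
\begin{equation}\label{nuhat}
|\widehat\nu(\theta)|=w(b^t\theta)\cdot\frac1S\sum_{0\le s<S}w(b^{t+s}\theta),\qquad\text{so}\qquad\|\widehat\nu\|_1\le X^{-1+3\varepsilon}.
\end{equation}

\subsection{Fourier coefficients at rational points}
Let $\cR$ be the set of squarefree positive integers coprime to $bm$. Every prime in $\cR$ exceeds $\cL/\log\cL$. For the rest of this section the variable $r$ is restricted to $\cR$. Put
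\[E(r)=\sumstar_{a\bmod r}|\widehat\nu(a/r)|,\]
so that $|\EE\,c_r(\mathbf n)|\le E(r)$.

\begin{lemma}\label{L:E}
The following estimates hold.
\begin{enumerate}
\item[(a)] If $1<r\le X^{1/3}$, then $E(r)\le\min(r^\eta,\,r^{2\eta}/S)$.
\item[(b)] If $1\le U\le X^{1/7}$, then $\sum_{r\sim U}\cL^{-\omega(r)}E(r)\ll U^{0.51}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{nuhat}, the Cauchy--Schwarz inequality and \eqref{global},
\begin{equation}\label{E2}
E(r)\le\sumstar_{a\bmod r}w(a/r)^2\le r^\eta.
\end{equation}
If $r>1$ and $(a,r)=1$, then the residues $b^{t+s}a\bmod r$ with $0\le s<S$ are distinct, by the definition of $m_0$. So the average in \eqref{nuhat} is at most $r^\eta/S$ at $\theta=a/r$. This proves (a).

For (b), consider the real-valued function
\[g(x)=\sum_{r\sim U}\cL^{-\omega(r)}\sumstar_{a\bmod r}w(a/r)e(ax/r).\]
By \eqref{E2} it suffices to bound $\EE\,g(V)$. Let $j$ be the largest even integer with $(2U)^{3j}\le X$. Then $\cL/(6\log2U)\le j\le\cL$. H\"older's inequality and \eqref{L1} give
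\[(\EE\,g(V))^j\le X^{-1+3\varepsilon}\sum_{|x|\le X}g(x)^j.\]
Expand $g^j$ into terms with frequencies $a_1/r_1+\dots+a_j/r_j$. By \eqref{global}, the coefficients add up to at most $(2U)^{2j}$. If a frequency is not an integer, its sum over $x$ is at most $(2U)^j$ in modulus. These terms therefore contribute at most $X$.

If the frequency is an integer, then each prime dividing $M=r_1\cdots r_j$ divides it at least twice. There are at most $3(2U)^{j/2}$ such integers $M\le(2U)^j$. Each arises from at most $j^{\Omega(M)}$ tuples $(r_i)$, and each tuple has total coefficient at most $\cL^{-\Omega(M)}(2U)^{\eta j}$. As $j\le\cL$, we obtain
\[\EE\,g(V)\le(10X^{3\varepsilon})^{1/j}(2U)^{1/2+\eta}\ll U^{1/2+\eta+18\varepsilon}\le U^{0.51}.\qedhere\]
\end{proof}

Put $y=\cL^{5/2}$, $z=\exp(\cL^{1/3})$ and $R=Y^{c_1}$. Let $P$ be the product of the primes in $\cR$ up to $z$. We write $r^\flat$ for the product of the prime factors of $r$ up to $y$.

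\begin{lemma}\label{L:tails}
Each of the following quantities is $o(1)$:
\[\textup{(a)}\ \sum_{z<r\le R}\frac{E(r)}{\varphi(r)},\qquad
\textup{(b)}\ \sum_{\substack{1<r\le R\\ \omega(r^\flat)\le1}}\frac{E(r)}{\varphi(r)},\qquad
\textup{(c)}\ \sum_{\substack{r\mid P\\ r>R^{1/2}}}\frac{\EE|c_r(\mathbf n)|}{\varphi(r)}.\]
\end{lemma}

\begin{proof}
We use the inequality $\cL^{\omega(r)}\le r^{2/5}\cL^{\omega(r^\flat)}$.

(a) Let $1\le U\le X^{1/7}$. We have $\cL^{\omega(r^\flat)}\le(r^\flat)^2$. So by Lemma \ref{L:E}(b), the $r\sim U$ with $r^\flat\le U^{1/25}$ contribute $O(U^{0.99})$ to $\sum E(r)$. By Rankin's trick, the number of other $r\sim U$ is at most
\[2U^{1-1/250}\prod_{\ell\le y}(1+\ell^{-9/10})\le2U^{1-1/250}\exp(10\cL^{1/4}),\]
and each has $E(r)\le(2U)^\eta$. Summing over dyadic ranges gives
\begin{equation}\label{master}
\sum_{r\le X^{1/7}}E(r)r^{-1+1/400}\ll\exp(10\cL^{1/4}).
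\end{equation}
The sum in (a) is therefore $O(z^{-1/500}\exp(10\cL^{1/4}))=o(1)$.

(b) By Lemma \ref{L:E}(a), the terms with $r\le\cL^{100}$ contribute $O(\cL^{200\eta}S^{-1}\log\cL)=o(1)$. The other terms have $\cL^{\omega(r)}\le r^{0.41}$. By Lemma \ref{L:E}(b), those with $r\sim U$ contribute $O(U^{-0.07})$, and the sum over dyadic $U\ge\cL^{100}$ is $o(1)$.

(c) Rankin's trick with exponent $1/\log z$ bounds the sum by
\[R^{-1/(2\log z)}\,\EE\prod_{\ell\mid P}\Big(1+\frac{3|c_\ell(\mathbf n)|}{\ell-1}\Big)\ll\exp\Big(-\frac{c_1}3\cL^{2/3}\Big)\,\cL\ \EE\,4^{\omega((\mathbf n,P))}.\]
We now use a divisor argument of Landreau \cite{Lan}. The integer $(\mathbf n,P)$ is at most $X$ and has no prime factor above $z$. It is thus a product of eight factors, each at most $X^{1/7}$. With $B=4^8$ we get
\[\EE\,4^{\omega((\mathbf n,P))}\le\sum_{\substack{d\mid P\\ d\le X^{1/7}}}B^{\omega(d)}\PP(d\mid\mathbf n)\le\sum_{\substack{d\mid P\\ d\le X^{1/7}}}\frac{B^{\omega(d)}}d\sum_{r\mid d}E(r)\ll\cL^B\exp(10\cL^{1/4}).\]
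The last step uses \eqref{master} and $B^{\omega(r)}\ll r^{1/400}$. This proves (c).
\end{proof}

\subsection{The singular series}

\begin{prop}\label{P:sing}
We have $\mathfrak S(\nu)\ge1/20$.
\end{prop}

\begin{proof}
If $d\mid bm$, then $c_d(\mathbf n)=\mu(d)$. Hence
\[\mathfrak S(\nu)=\sum_{d\mid bm}\frac{\mu^2(d)}{\varphi(d)}\,\Sigma(R/d),\qquad\text{where}\quad\Sigma(x)=\sum_{r\le x}\frac{\mu(r)}{\varphi(r)}\,\EE\,c_r(\mathbf n).\]
Since $bm\le X^\varepsilon\le R^{1/2}$, it suffices to show that $\Sigma(x)\ge1/20$ for $R^{1/2}\le x\le R$.

For $Q\mid P$, define
\[G_Q(n)=\sum_{r\mid Q}\frac{\mu(r)c_r(n)}{\varphi(r)}=\frac Q{\varphi(Q)}1_{(n,Q)=1}.\]
Parts (a) and (c) of Lemma \ref{L:tails} give $\Sigma(x)=\EE\,G_P(\mathbf n)+o(1)$. Since $1_{\ell\mid n}=(1+c_\ell(n))/\ell$, the union bound gives
\[G_P(n)\ge\Big(1-\sum_{\ell\mid P^\flat}\frac1\ell-\sum_{\ell\mid P^\flat}\frac{c_\ell(n)}\ell\Big)G_{P/P^\flat}(n).\]
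The primes dividing $P^\flat$ lie in $(\cL/\log\cL,\,\cL^{5/2}]$. By Mertens' theorem, their reciprocals add up to at most $\log(5/2)+o(1)<0.92$.

Expand the right-hand side in Ramanujan sums. The constant term exceeds $0.08$. Every other $c_r$ that occurs has $r\mid P$ and $\omega(r^\flat)\le1$, and its coefficient is at most $1/\varphi(r)$ in modulus. By parts (b) and (c) of Lemma \ref{L:tails}, these terms have total expectation $o(1)$. Thus $\Sigma(x)\ge0.08-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4} assuming Propositions \ref{P:digits} and \ref{P:primes}]
By \eqref{nuhat} we have $2YR^{-1/100}\|\widehat\nu\|_1\le2R^{-1/100}X^{3\varepsilon}=o(1)$. Propositions \ref{P:primes} and \ref{P:sing} therefore show that the support of $\nu$ contains more than $YR^{-1/2}\ge X^{99/100}$ primes. Each has the required form.
\end{proof}

\part{Small digits in residue classes}\label{P:lat}

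\section{Proof of Proposition \ref{P:digits}}

We deduce Proposition \ref{P:digits} from the following statement about lattices.

\begin{prop}[Covering by a cube]\label{P:cover}
Let $\Gamma\subset\Z^n$ have finite index, and let $\delta\ge1$. Suppose that, for each $d\ge1$, every sublattice of $\Gamma^*$ of rank $d$ has covolume at least $\delta^{-d}$. Then every coset of $\Gamma$ in $\Z^n$ meets $[0,C_0\delta]^n$, where $C_0$ is absolute.
\end{prop}

The subspace flatness theorem, in the form proved by Wang and Xue \cite{WX}, gives this with an extra factor $\log n$, which we cannot afford. We follow their method, which in turn adapts the variational argument of \cite{OAI}. The extremal problem, its variation, and the final comparison of a ball with an annulus all come from there. To remove the logarithm, we replace the convex body by a smooth product weight, for which we prove Lemma \ref{L:max}. A weight of this kind appears in the work of Guo, Fang and Lu \cite{GFL} on the Koml\'os problem.

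\begin{proof}[Proof of Proposition \ref{P:digits} assuming Proposition \ref{P:cover}]
Let $n=Kj$ and
\[\Gamma=\Big\{(d_i)_{0\le i<n}\in\Z^n:\ \sum_id_ib^i\equiv0\imod m\Big\},\qquad\text{so that}\quad\Gamma^*=\Z^n+\Z\,(b^i/m)_i.\]
Split the indices into $K$ blocks of $j$ consecutive integers. For a block $\mathcal B=\{i_0,\dots,i_1\}$, let $T_{\mathcal B}(x)$ be the vector whose entries are, in this order,
\[bx_i-x_{i+1}\quad(i_0\le i<i_1),\qquad x_{i_1},\qquad x_i\quad(i\notin\mathcal B).\]

We claim that for $x\in\Gamma^*\setminus\{0\}$, the first nonzero entry of $T_{\mathcal B}(x)$ has modulus at least $1$. The entries of the first kind are integers. If they all vanish, then $x_{i_1}=b^{j-1}x_{i_0}$ is a multiple of $b^{j-1}/m\ge1$. If also $x_{i_1}=0$, then $x\in\Z^n$, because $(b,m)=1$. This proves the claim.

Let $M\subset\Gamma^*$ have rank $d$. By the claim, $T_{\mathcal B}(M)$ has a basis in echelon form whose pivots have modulus at least $1$. So the quadratic form $|T_{\mathcal B}(x)|^2$ has Gram determinant at least $1$ on $M$. On the other hand,
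\[\sum_{\mathcal B}|T_{\mathcal B}(x)|^2\le\big((b+1)^2+K\big)|x|^2\le5b^2|x|^2.\]
By Minkowski's determinant inequality, $\det^{1/d}$ is superadditive on positive definite forms. Hence $M$ has covolume at least $(K/5b^2)^{d/2}$. We now apply Proposition \ref{P:cover} with $\delta=b\sqrt{5/K}$.
\end{proof}

\section{Auxiliary results}

From now on $\Gamma$ and $\delta$ are as in Proposition \ref{P:cover}, and $J$ is an integer that is sufficiently large in terms of them. Put
\[\Phi_1(y)=\max(1-y^2,0)^2,\qquad\Phi(y)=\prod_{i=1}^n\Phi_1(y_i).\]
For a subspace $E\subset\R^n$ of dimension $d\ge1$, let $B_E=\{x\in E:|x|\le\sqrt d\}$.

\begin{lemma}[Maximal inequality]\label{L:max}
Let $\mathfrak m$ be a finite positive measure on $\R^n$ such that $\int\Phi(y+x)\,d\mathfrak m(y)\le1$ for all $x\in\R^n$. Then, with an absolute constant $C_2\ge1$,
\[\int\sup_{x\in B_E}\Phi(y+x)\,d\mathfrak m(y)\le C_2^{\,d}.\]
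\end{lemma}

\begin{proof}
For $y\in\R$ and $\zeta\in\CC$, let $l_y(\zeta)=1-y^2-2y\zeta$ if $|y|<1$, and let $l_y(\zeta)=4\zeta/y$ otherwise. Put $\varpi(y)=16\min(1,y^{-2})$. We claim that
\begin{equation}\label{oned}
\Phi_1(y+x)\le l_y(x)^2\quad(x\in\R),\qquad|l_y(\zeta)|^2\le\Phi_1(y+\Re\zeta)+|\zeta|^2\varpi(y)\quad(\zeta\in\CC).
\end{equation}
Suppose that $|y|<1$. The first inequality follows from the concavity of $1-y^2$. For the second, we have
\[|l_y(\zeta)|^2=\Phi_1(y)+\Phi_1'(y)\Re\zeta+4y^2|\zeta|^2\le\Phi_1(y+\Re\zeta)+6|\zeta|^2,\]
since $\Phi_1$ is $C^1$ and $\Phi_1''\ge-4$. Suppose that $|y|\ge1$. Then the second inequality is immediate. The first holds because $\Phi_1(y+x)$ is at most $\min(1,4x^2)$ and vanishes unless $|x|>|y|-1$.

There is a positive measure $\sigma$ on $\R$, of absolutely bounded mass $C'$, with $\varpi(y)\le\int\Phi_1(y+x)\,d\sigma(x)$ for all $y$. A large multiple of $dx/(1+x^2)$ will do. For $y\in\R^n$ and $\zeta\in\CC^n$, put $F_y(\zeta)=\prod_il_{y_i}(\zeta_i)$. By \eqref{oned}, the function $y\mapsto|F_y(\zeta)|^2$ is bounded by a superposition of translates of $\Phi$, of total mass $\prod_i(1+C'|\zeta_i|^2)$. Therefore
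\[\int|F_y(\zeta)|^2\,d\mathfrak m(y)\le e^{C'|\zeta|^2}.\]

Now let $\zeta$ be a Gaussian vector in $E\otimes\CC$, with density proportional to $e^{-2C'|\zeta|^2}$. As $F_y$ is a polynomial, the reproducing formula for the Fock space gives $|F_y(x)|^2\le e^{2C'|x|^2}\EE|F_y(\zeta)|^2$ for $x\in E$. By \eqref{oned}, the integral in the lemma is at most $e^{2C'd}\,\EE\,e^{C'|\zeta|^2}=(2e^{2C'})^d$.
\end{proof}

The next lemma is a variant of \cite[Proposition 2.2]{WX}.

\begin{lemma}\label{L:count}
Let $\Gamma_0$ be a primitive sublattice of $\Gamma$ of rank $n-d<n$, and let $E=\Gamma_0^\perp$. There is a set $\cY\subset\Gamma$ of at least $(J/\delta)^d$ points, distinct modulo $\Gamma_0$, each within distance $O_\Gamma(1)$ of $JB_E$. The implied constant and the required size of $J$ do not depend on $\Gamma_0$.
\end{lemma}

\begin{proof}
Let $\pi$ be the orthogonal projection onto $E$. The lattice $\pi\Gamma$ is dual to $\Gamma^*\cap E$, so its covolume is at most $\delta^d$. Fix a basis of $\Gamma$. Select $d$ of its vectors whose projections span a half-open parallelepiped $\Pi$ of the largest volume $D$. The Cauchy--Binet formula gives $D\asymp_\Gamma1$. These projections generate a sublattice $\Gamma'$ of $\pi\Gamma$ of index at least $D\delta^{-d}$. Since $B_E$ has volume at least $2^d$, the ball $JB_E$ contains at least $J^d/D$ points of $\Gamma'$.

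For each such point $\gamma$, take a point of $\Gamma$ at distance $O_\Gamma(1)$ from $\gamma$. Add to it at most $\lceil D\rceil$ basis vectors, with repetition allowed. The projections of the resulting points meet at least $D\delta^{-d}$ cosets of $\Gamma'$, because each extra summand gives a new coset until all have appeared. Keep one point for each coset, and move its projection into $\gamma+\Pi$ by adding an integer combination of the $d$ selected vectors. The coefficients needed are $O_\Gamma(1)$, as $D\gg_\Gamma1$. The points obtained from all the $\gamma$ have distinct projections, and they form $\cY$.
\end{proof}

For $0\le x\le1$, let $F_x=\{\lambda\in\Gamma:\Phi(\lambda/J)>x\}$.

\begin{lemma}[Growth estimate]\label{L:growth}
Let $\mathfrak r$ be a function on finite subsets of $\Gamma$ that is nondecreasing, submodular and translation invariant, with $\mathfrak r(\emptyset)=0$. With $\cY$ as in Lemma \ref{L:count},
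\[\int_0^1\mathfrak r(F_x+\cY)\,dx\le2C_2^{\,d}\int_0^1\mathfrak r(F_x)\,dx.\]
\end{lemma}

\begin{proof}
Call the last integral $Z$. List the points $\lambda$ of $F_0+\cY$ in nonincreasing order of $\max_{\gamma\in\cY}\Phi((\lambda-\gamma)/J)$. Give each point a mass equal to the increase in $\mathfrak r$ when it is added to its predecessors. Let $\mathfrak m$ be the measure that places this mass at $\lambda/J$. The left-hand side of the lemma is then $\int\max_{\gamma\in\cY}\Phi(y-\gamma/J)\,d\mathfrak m(y)$.

By submodularity, any finite $F\subset\Gamma$ receives total mass at most $\mathfrak r(F)$. Translation invariance now gives $\int\Phi(y+x)\,d\mathfrak m(y)\le Z$ for all $x\in J^{-1}\Gamma$. This lattice is $O_\Gamma(1/J)$-dense, so every unit ball has measure $O_n(Z)$.

The function $\Phi$ is Lipschitz and compactly supported. The bound therefore extends to all $x\in\R^n$, with $(1+O_\Gamma(1/J))Z$ in place of $Z$. For the same reason, the left-hand side of the lemma is at most
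\[\int\sup_{x\in B_E}\Phi(y+x)\,d\mathfrak m(y)+O_\Gamma(Z/J).\]
The result follows from Lemma \ref{L:max}.
\end{proof}

\section{Proof of Proposition \ref{P:cover}}

\subsection{An extremal problem}
Let $T=(\CC^\times)^n$, and let $\cO$ be the ring spanned by the monomials $z^\lambda$ with $\lambda\in\Gamma$. For finite $F\subset\Gamma$, let $V(F)$ be the span of the $z^\lambda$ with $\lambda\in F$.

We recall some facts about valuations from \cite[\S\S3--5]{JM}. Let $\pi:\widetilde T\to T$ be a proper birational morphism from a smooth variety. Let $y_1,\dots,y_n$ be algebraic local coordinates at a point of $\widetilde T$, and give them weights $\alpha_1,\dots,\alpha_n\ge0$. Define $v(f)$ to be the least weight of a monomial in the Taylor series of $f\circ\pi$. Such a $v$ is a \emph{quasi-monomial valuation}; the trivial valuation is allowed. Its \emph{log discrepancy}
\[A(v)=\alpha_1+\dots+\alpha_n+v(\Jac\pi)\]
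depends only on $v$. Its \emph{centre} is the irreducible subvariety $W=\pi(\widetilde W)$ of $T$, where $\widetilde W$ is given locally by $y_j=0$ for those $j$ with $\alpha_j>0$. For $f\in\cO$ we have $v(f)\ge0$, with strict inequality exactly when $f$ vanishes on $W$. In particular, $v(z^\lambda)=0$.

List $F_0$ as $\lambda_1=0,\lambda_2,\dots,\lambda_N$, so that the weights $\phi_i=\Phi(\lambda_i/J)$ are nonincreasing. Call $\mathbf f=(f_1,\dots,f_N)$ \emph{triangular} if $f_i\in z^{\lambda_i}+V(\{\lambda_1,\dots,\lambda_{i-1}\})$ for each $i$. Note that $f_1=1$ and $\phi_1=1$. Put
\[C_3=8eC_2,\qquad c=5C_3\delta/J,\qquad\mathcal F(v,\mathbf f)=A(v)+c\log\sum_{i=1}^N\phi_ie^{-v(f_i)}.\]

For each triangular $\mathbf f$, fix a log resolution. This is a map $\pi:\widetilde T\to T$ as above, with a simple normal crossing divisor that contains the zeros of $\Jac\pi$ and of every $f_i\circ\pi$. Near each point there are coordinates in which the divisor is a union of coordinate hyperplanes, and these functions are then units times monomials. We call $v$ \emph{adapted} to $\mathbf f$ if it is defined by such coordinates, with weight zero on those that do not define components of the divisor.

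The resolutions can be chosen so that, as $\mathbf f$ varies, only finitely many systems of local exponents occur. Indeed, the triangular $\mathbf f$ form an affine space. One resolves the generic member, spreads the resolution out over a dense open set, and treats the complement by Noetherian induction.

\begin{lemma}\label{L:min}
The function $\mathcal F$ attains its minimum, and it does so at a pair $(v,\mathbf f)$ with $v$ adapted to $\mathbf f$.
\end{lemma}

\begin{proof}
Given any $(v,\mathbf f)$, the retraction of $v$ to the resolution of $\mathbf f$ is an adapted valuation $v'$ with $v'(f_i)=v(f_i)$ for all $i$ and $A(v')\le A(v)$; see \cite[\S\S4--5]{JM}. So we may restrict to adapted pairs. For these, $A(v)$ and the $v(f_i)$ are linear forms in the weights, and only finitely many systems of forms occur. Since $\mathcal F(v,\mathbf f)\ge A(v)\ge\sum_j\alpha_j$, each system has a minimum.
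\end{proof}

\subsection{The centre of a minimizer}

\begin{lemma}\label{L:point}
If $(v,\mathbf f)$ minimizes $\mathcal F$, then the centre of $v$ is a point.
\end{lemma}

\begin{proof}
Suppose that the centre $W$ has dimension $d\ge1$. We shall perturb $v$ so as to decrease $\mathcal F$.

\smallskip\noindent\emph{Step 1: independent monomials on $W$.}
Choose $d$ of the coordinates $z_i$ that are algebraically independent on $W$. The field they generate has a lexicographic monomial valuation. Extend it to the finite extension $\CC(W)$. Taking values of monomials gives a homomorphism $\Gamma\to\mathbb Q^d$ of rank $d$, whose kernel we call $\Gamma_0$. Functions with distinct values are linearly independent. So, with $\cY$ as in Lemma \ref{L:count}, the $z^\gamma$ with $\gamma\in\cY$ are linearly independent on $W$.

\smallskip\noindent\emph{Step 2: graded pieces.}
Let $\cO_{\ge u}$ and $\cO_{>u}$ be the ideals of $\cO$ on which $v\ge u$ and $v>u$. The quotient $\cO_{\ge u}/\cO_{>u}$ is a torsion-free module over the domain $\cO_W=\cO/\cO_{>0}$. Let $\gr_u(F)$ be the image of $V(F)\cap\cO_{\ge u}$ in this quotient. Let $\rho_u(F)$ be the largest number of elements of $\gr_u(F)$ that are independent over $\cO_W$. Multiplying such elements by the monomials of Step 1 gives
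\[\dim_\CC\gr_u(F+\cY)\ge(J/\delta)^d\rho_u(F).\]
Define
\[\mathfrak r(F)=\sum_ue^{-u}\dim_\CC\gr_u(F)=\int_0^\infty e^{-u}\dim_\CC\big((V(F)+\cO_{>u})/\cO_{>u}\big)\,du.\]
The second expression shows that $\mathfrak r$ is nondecreasing and submodular. It is translation invariant because monomials are units. With $Z=\int_0^1\mathfrak r(F_x)\,dx$, Lemma \ref{L:growth} yields
\begin{equation}\label{rank}
\int_0^1\sum_ue^{-u}\rho_u(F_x)\,dx\le2(C_2\delta/J)^dZ.
\end{equation}

\smallskip\noindent\emph{Step 3: orders at a general point.}
Only finitely many of the spaces $\gr_u(F_x)$ are nonzero. In each, choose a maximal $\cO_W$-independent set. Also choose a nonzero element of $\cO_W$ that multiplies the space into the $\cO_W$-span of this set. Take a general point of $\widetilde W$, at which none of these multipliers vanishes.

Near this point, $\widetilde W\to W$ is a submersion. So we may take local coordinates on $\widetilde T$ of three kinds: the $y_j$ with $\alpha_j>0$; pull-backs $x_1,\dots,x_d$ of functions on $T$ that restrict to local coordinates on $W$; and further coordinates as needed. Giving weight zero to the last two kinds defines the same $v$.

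For $f\ne0$ in $\cO$, call the part of its Taylor series of weight $v(f)$ its \emph{initial form}. Let $\ord f$ be the least total degree in $x_1,\dots,x_d$ of a term of this form. Initial forms embed $\cO_{\ge u}/\cO_{>u}$ in the ring of power series. Under this embedding $\cO_W$ acts by power series in $x_1,\dots,x_d$ alone, and our multipliers act by units. Hence $\gr_u(F_x)$ lies in a $\CC[[x_1,\dots,x_d]]$-module of power series with $\rho_u(F_x)$ generators. For each integer $s\ge0$, it follows that
\begin{equation}\label{codim}
\text{the subspace }\{\ord>s\}\text{ of }\gr_u(F_x)\text{ has codimension at most }\binom{s+d}d\rho_u(F_x).
\end{equation}

Choose a triangular $\mathbf f'$ in which each pair $(u_i,o_i)=(v(f_i'),\ord f_i')$ is lexicographically as large as possible. This can be done because such pairs take finitely many values on a finite-dimensional space. Each nonempty $F_x$ is an initial segment of $\lambda_1,\dots,\lambda_N$. By Gaussian elimination, the number of $i$ in this segment with $u_i=u$ is $\dim\gr_u(F_x)$. Likewise, the number with $u_i=u$ and $o_i\le s$ is the codimension in \eqref{codim}. Integrating over $x$ and using \eqref{rank}, we get
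\[\sum_i\phi_ie^{-u_i}=Z,\qquad\sum_{i:\,o_i\le s}\phi_ie^{-u_i}\le2\binom{s+d}d\Big(\frac{C_2\delta}J\Big)^dZ.\]
Take $s=d\lfloor J/(C_3\delta)\rfloor$. Then $\binom{s+d}d\le(2es/d)^d$, and the second sum is at most $2\cdot4^{-d}Z\le Z/2$. Therefore
\begin{equation}\label{meanord}
\frac1Z\sum_i\phi_ie^{-u_i}o_i\ge\frac s2\ge\frac{dJ}{4C_3\delta}=\frac{5d}{4c}.
\end{equation}

\smallskip\noindent\emph{Step 4: the perturbation.}
Since $u_i\ge v(f_i)$ for all $i$, the pair $(v,\mathbf f')$ is also a minimizer. Let $v_\tau$ be obtained from $v$ by giving weight $\tau>0$ to $x_1,\dots,x_d$. For small $\tau$ we have $v_\tau(f_i')=u_i+\tau o_i$. The initial form of $\Jac\pi$ has a coefficient that does not vanish at a general point of $\widetilde W$, so also $A(v_\tau)=A(v)+d\tau$. By \eqref{meanord}, the right derivative of $\mathcal F(v_\tau,\mathbf f')$ at $\tau=0$ is at most $d-5d/4<0$. This contradicts minimality.
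\end{proof}

\subsection{Completion of the proof}
We use the following theorem of H\"ormander \cite[Theorem 4.4.2]{Hor}. Let $\Theta$ be plurisubharmonic on $\CC^n$, and let $\beta$ be a $\bar\partial$-closed $(0,1)$-form with $\int|\beta|^2e^{-\Theta}<\infty$. Then $\bar\partial u=\beta$ has a solution with
\begin{equation}\label{hor}
\int|u|^2e^{-\Theta}(1+|z|^2)^{-2}\le\int|\beta|^2e^{-\Theta}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{P:cover}]
Suppose that a coset $g+\Gamma$ misses $[0,2cJ+1]^n$. As $2cJ+1\ll\delta$, it is enough to derive a contradiction.

Let $(v_0,\mathbf f)$ be as in Lemma \ref{L:min}, and put $w_i=v_0(f_i)$. By Lemma \ref{L:point}, the centre of $v_0$ is a point $z_0$. Let $\Sigma\subset T$ be the finite set of points that occur as centres of valuations adapted to $\mathbf f$. For small $\varrho>0$, define the plurisubharmonic function
\[\Theta(z)=c\log\sum_i\varrho^{-2w_i}\big|(z_1\cdots z_n)^Jf_i(z)\big|^2.\]
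The functions inside the absolute values are polynomials of degree less than $2J$ in each variable.

The finite group $G=\{\xi\in T:\xi^\lambda=1\text{ for all }\lambda\in\Gamma\}$ acts freely on $T$ and preserves $\Theta$. Choose a smooth function $\chi$, independent of $\varrho$ and supported in small balls about the orbit $Gz_0$, such that $\chi=1$ near $z_0$ and $\chi(\xi z)=\xi^g\chi(z)$ for $\xi\in G$. We may arrange that the support $\mathcal K$ of $\bar\partial\chi$ is a compact subset of $T\setminus\Sigma$.

Solve $\bar\partial u=\bar\partial\chi$ subject to \eqref{hor}. By averaging over $G$ we may assume that $u(\xi z)=\xi^gu(z)$. Then $\chi-u$ is entire, and the exponents in its Taylor series lie in $g+\Gamma$. It is square integrable against $\prod_i(1+|z_i|)^{-4cJ-4}$, so these exponents also lie in $[0,2cJ+1]^n$. Hence $u=\chi$. For a fixed neighbourhood $\mathcal U$ of $z_0$, \eqref{hor} now gives
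\begin{equation}\label{reverse}
\int_{\mathcal U}e^{-\Theta}\ll\int_{\mathcal K}e^{-\Theta}.
\end{equation}
Here and below, the implied constants are independent of $\varrho$.

We evaluate both sides on the resolution of $\mathbf f$. In a small coordinate polydisc, consider the region where $|y_j|\asymp\varrho^{\alpha_j}$ for each coordinate defining a component of the divisor. Let $v$ be the adapted valuation with these weights. The integral of $e^{-\Theta\circ\pi}|\Jac\pi|^2$ over the region is $\asymp\varrho^{2\Psi(v)}$, where
\[\Psi(v)=A(v)+c\max_i\big(w_i-v(f_i)\big).\]
Taking $v=v_0$ shows that the left-hand side of \eqref{reverse} is $\gg\varrho^{2A(v_0)}$.

From the definition of $\mathcal F$ we have
\[\Psi(v)-A(v_0)\ge\mathcal F(v,\mathbf f)-\mathcal F(v_0,\mathbf f).\]
Cover the compact set $\pi^{-1}(\mathcal K)$ by finitely many polydiscs centred at its points. As $\mathcal K$ avoids $\Sigma$, the adapted valuations of these polydiscs have centres of positive dimension. By Lemma \ref{L:point} they are not minimizers, and so they satisfy $\Psi(v)>A(v_0)$.

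The function $\Psi$ is continuous in the weights, and the term $i=1$ shows that $\Psi(v)\ge\sum_j\alpha_j$. Hence there is $\theta>0$ such that $\Psi(v)\ge A(v_0)+\theta(1+\sum_j\alpha_j)$ for all these $v$. Summing over dyadic regions, we find that the right-hand side of \eqref{reverse} is $\ll\varrho^{2A(v_0)+2\theta}$. Letting $\varrho\to0$ gives the contradiction.
\end{proof}

\part{Circle method}\label{P:circ}

\section{Zeros of Dirichlet $L$-functions}

For $Q\ge3$, let $\mathcal Z$ be the multiset of nontrivial zeros $\rho=\beta+i\gamma$, with $|\gamma|\le Q$, of the $L$-functions of primitive characters of conductor at most $Q$. We need three classical facts, all recorded in \cite[\S\S1--2]{TZ}.
\begin{enumerate}
\item[(Z1)] At most one element $\beta_1$ of $\mathcal Z$ has real part exceeding $1-1/(20\log Q)$. If it exists, it is real, and we call it exceptional.
\item[(Z2)] If the exceptional zero belongs to a character of conductor $f_1$, then $1-\beta_1\gg1/f_1$.
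\item[(Z3)] Put $\vartheta=(1-\beta_1)\log Q$ if $\beta_1$ exists, and $\vartheta=1$ otherwise. The number of non-exceptional $\rho\in\mathcal Z$ with $\beta>\sigma$ is $O(\vartheta Q^{C_4(1-\sigma)})$, with $C_4$ absolute. This is due to Gallagher \cite{Gal} and Bombieri \cite{Bom}.
\end{enumerate}

\begin{lemma}\label{L:zeros}
There is an absolute constant $C_5\ge2$ with the following property. If $x\ge Q^{C_5}$, then the sum of $x^{\beta-1}$ over the non-exceptional $\rho\in\mathcal Z$ is at most $\vartheta/4$. If $\beta_1$ exists, then also $x^{\beta_1-1}\le1-\vartheta$.
\end{lemma}

\begin{proof}
Group the non-exceptional zeros according to $j=\lfloor20(1-\beta)\log Q\rfloor\ge1$. By (Z3), the sum is $\ll\vartheta\sum_{j\ge1}\exp((C_4(j+1)-C_5j)/20)$, which is small enough when $C_5$ is large. For the last claim, note that $\vartheta\le1/20$ and $x^{\beta_1-1}\le e^{-2\vartheta}$.
\end{proof}

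\section{Proof of Proposition \ref{P:primes}}

Put $Q=R^2$ and $\Delta=R^{1/100}$. We choose $c_1\le1/100$ so small that $Y/8\ge Q^{C_5}$. We may assume that $\|\widehat\nu\|_1=1$, so that $|\nu|\le1$. The major arcs are
\[\mathfrak M=\{a/r+\xi/Y:\ r\le R,\ (a,r)=1,\ |\xi|\le R\}\subset\R/\Z.\]
The arcs about distinct fractions are disjoint.

\subsection{The largest twist}
Fix a smooth function $W$, supported on $[1/2,3]$ and equal to $1$ on $[1,2]$. For $s=\sigma+it$, put
\[\mathcal J(\xi,s)=\int W(u)u^se(\xi u)\,du.\]
The second derivative test gives $\mathcal J(\xi,s)\ll4^{|\sigma|}(1+|t|)^{-1/2}$, uniformly in $\xi$.

In what follows $\chi$ and $\psi$ are primitive characters, and $f_\chi$ is the conductor of $\chi$. For $(an,r)=1$, expansion in characters gives
\begin{equation}\label{gauss}
e(an/r)=\sum_{\chi:\,f_\chi\mid r}g_\chi(a/r)\chi(n),\qquad|g_\chi(a/r)|\le\frac{\sqrt{f_\chi}}{\varphi(r)}\ll f_\chi^{-1/3}.
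\end{equation}
The trivial character has coefficient $g_1(a/r)=\mu(r)/\varphi(r)$. Define
\[\mathcal T(\chi,s)=\sum_{\substack{r\le R\\ f_\chi\mid r}}\ \sumstar_{a\bmod r}g_\chi(a/r)\int_{-R}^R\widehat\nu\Big(\frac ar+\frac\xi Y\Big)\mathcal J(\xi,s)\,\frac{d\xi}Y.\]
Since $\|\widehat\nu\|_1=1$, we have
\begin{equation}\label{apriori}
\mathcal T(\chi,s)\ll f_\chi^{-1/3}\,4^{|\sigma|}(1+|t|)^{-1/2}.
\end{equation}

Fourier inversion gives $\int_\R\widehat\nu(a/r+\xi/Y)\mathcal J(\xi,0)\,d\xi=\widehat\nu(a/r)$, because $W(n/Y)=1$ on the support of $\nu$. The range $|\xi|>R$ contributes $O(YR^{-10})$ to this integral. Hence
\[\mathfrak S(\nu)=Y\mathcal T(1,0)+O(YR^{-9}).\]
It is therefore enough to prove that $M<1/\Delta$, where
\[M=\sup_\chi\ \sup_{\sigma\le0}\ 8^\sigma|\mathcal T(\chi,s)|.\]

Suppose instead that $M\ge1/\Delta$. By \eqref{apriori}, the supremum is attained at a pair $(\psi,s)$ with
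\begin{equation}\label{small}
f_\psi\ll\Delta^3,\qquad2^{|\sigma|}\ll\Delta,\qquad|s|\ll\Delta^2.
\end{equation}
Fix this pair, and put
\[\mathcal S(\theta)=\sum_p(\log p)\,\overline\psi(p)\,W(p/Y)(p/Y)^se(p\theta).\]
By hypothesis, $\nu$ is nonzero at no more than $YR^{-1/2}$ primes. Thus
\begin{equation}\label{total}
\int_0^1\widehat\nu(\theta)\mathcal S(\theta)\,d\theta=\sum_p\nu(p)(\log p)\,\overline\psi(p)\,W(p/Y)(p/Y)^s\ll YR^{-2/5}.
\end{equation}

\subsection{Minor arcs}

\begin{lemma}\label{L:minor}
If $\theta\notin\mathfrak M$, then $\mathcal S(\theta)\ll YR^{-2/5}$.
\end{lemma}

\begin{proof}
Put $f=f_\psi$ and $R'=R/f$. The function $\overline\psi(n)$ is a combination of the $e(hn/f)$, with coefficients whose moduli add up to at most $\sqrt f$. No point $\theta+h/f$ lies within $R'/Y$ of a fraction with denominator at most $R'$. By Dirichlet's theorem, each lies within $r^{-2}$ of a reduced fraction with denominator $r\in(R',Y/R']$. Vinogradov's estimate \cite[Chapter 25]{Dav} now gives, for $x\le3Y$,
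\[\sum_{n\le x}\Lambda(n)e\big(n(\theta+h/f)\big)\ll\big(Yr^{-1/2}+Y^{4/5}+(Yr)^{1/2}\big)(\log Y)^4\ll Y(R')^{-1/2}(\log Y)^4.\]
The prime powers are negligible. By \eqref{small}, the function $W(u)u^s$ has total variation $O(\Delta^3)$. Partial summation gives $\mathcal S(\theta)\ll\Delta^3fYR^{-1/2}(\log Y)^4\ll YR^{-2/5}$.
\end{proof}

\subsection{Major arcs}
For $f_\chi\le R$, let $\chi'$ be the primitive character inducing $\chi\overline\psi$. Its conductor is at most $Q$, and the map $\chi\mapsto\chi'$ is injective. Let $\mathcal Z(\chi')$ be the part of $\mathcal Z$ that comes from $L(\cdot,\chi')$.

\begin{lemma}\label{L:major}
We have
\[\frac1Y\int_{\mathfrak M}\widehat\nu(\theta)\mathcal S(\theta)\,d\theta=\mathcal T(\psi,s)-\sum_{f_\chi\le R}\ \sum_{\rho\in\mathcal Z(\chi')}Y^{\rho-1}\mathcal T(\chi,s+\rho-1)+O(R^{-4}).\]
\end{lemma}

\begin{proof}
Let $\theta=a/r+\xi/Y\in\mathfrak M$, and put $G(u)=W(u)u^se(\xi u)$. The primes in $\mathcal S$ exceed $Q$, so \eqref{gauss} gives
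\[\mathcal S(\theta)=\sum_{f_\chi\mid r}g_\chi(a/r)\sum_p(\log p)\chi'(p)G(p/Y).\]
The Mellin transform of $G$ at $z$ is $\mathcal J(\xi,s+z-1)$. By \eqref{small} we have $G^{(j)}\ll_j\Delta R^j$. Hence this transform is $O(\Delta\min(1,(R/|z|)^8))$ in the strip $-1/2\le\Re z\le2$. Mellin inversion and a shift of the contour to $\Re z=-1/2$ give
\[\sum_p(\log p)\chi'(p)G(p/Y)=1_{\chi=\psi}\,Y\mathcal J(\xi,s)-\sum_{\rho\in\mathcal Z(\chi')}Y^\rho\mathcal J(\xi,s+\rho-1)+O(YR^{-5}).\]
Indeed, the zeros with $|\gamma|>Q$ contribute $O(Y\Delta R^{-6}\log R)$ and the prime powers contribute $O(\Delta\sqrt Y)$. The new contour and a possible zero at $z=0$ contribute $O(R^2)$. There are at most $R$ characters for each $r$. Multiplying by $\widehat\nu(\theta)$ and integrating proves the lemma.
\end{proof}

\subsection{Completion of the proof}
Since $\|\widehat\nu\|_1=1$, Lemma \ref{L:minor} shows that the minor arcs contribute $O(YR^{-2/5})$ to \eqref{total}. We insert Lemma \ref{L:major} and multiply by $8^\sigma\le1$. This gives
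\begin{equation}\label{final}
M\le\sum_{f_\chi\le R}\ \sum_{\rho\in\mathcal Z(\chi')}(Y/8)^{\beta-1}\cdot8^{\sigma+\beta-1}|\mathcal T(\chi,s+\rho-1)|+O(R^{-2/5}).
\end{equation}
By the definition of $M$, each summand is at most $(Y/8)^{\beta-1}M$. By Lemma \ref{L:zeros}, the non-exceptional zeros contribute at most $\vartheta M/4$. There are two cases.

\smallskip\noindent\emph{Case 1: there is no exceptional zero, or $f_1>\Delta^7$.}
If $\chi'$ is the exceptional character, then $f_\chi\ge f_1/f_\psi\gg\Delta^4$. By \eqref{apriori}, the term of $\beta_1$ in \eqref{final} is $O(\Delta^{-4/3})$, which is at most $M/4$. So in either situation $M\le M/2+O(R^{-2/5})$.

\smallskip\noindent\emph{Case 2: $f_1\le\Delta^7$.}
By Lemma \ref{L:zeros}, the term of $\beta_1$ is at most $(1-\vartheta)M$. Thus $\vartheta M\ll R^{-2/5}$. By (Z2) we have $\vartheta\gg\Delta^{-7}$.

\smallskip
In both cases $M\ll\Delta^7R^{-2/5}=\Delta^{-33}$, which contradicts $M\ge1/\Delta$ for large $Y$. This proves Proposition \ref{P:primes}, and completes the proofs of Theorems \ref{T1}--\ref{T4}.\qed

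\end{document}
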